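\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\mathrm w}
\newcommand{\us}{\underline\sigma}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{abstract}
A non-zero solution of a dissipative quadratic evolution cannot have arbitrarily fast Gaussian decay at a positive time. We determine the exact threshold in the presence of an arbitrary bounded complex potential, for every parabolic quadratic generator on the line and every isotropic one in higher dimensions. The threshold is given by an explicit planar system. It equals the free threshold at all times if and only if the discriminant of the generator is real, as for the complex Ginzburg--Landau and Davies equations. For the complex harmonic oscillator the two agree exactly up to a quarter period. We also find the exact threshold for the heat equation under anisotropic Gaussian decay. For decay in a single direction, in dimension at least two, it is $1.2847\ldots$ times the free one, the constant being the maximum of $2rD(r)$ for Dawson's integral $D$. Below each threshold we construct non-zero solutions whose potentials have Gaussian decay.
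\end{abstract}

\title[Hardy's uncertainty principle with bounded potentials]{Exact thresholds in Hardy's uncertainty principle for dissipative quadratic evolutions with bounded potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Classical Hardy's uncertainty principle and the heat equation}
Hardy's theorem \cite{Hardy} limits the joint Gaussian decay of a function and its Fourier transform. One of its consequences is that a caloric function with square-integrable datum cannot decay faster than the heat kernel; see the survey \cite{FBM}. Escauriaza, Kenig, Ponce and Vega extended this statement to equations with potentials, first with a loss in the constant \cite{EKPV08} and then in sharp form.

\begin{theorem}[{\cite[Theorem 1]{EKPV16}}]\label{thm:EKPV}
Let $u\in C([0,T];L^2(\R^n))\cap L^2(0,T;H^1(\R^n))$ solve $\partial_tu=\Delta u+Vu$, with $V$ bounded and complex-valued. If $e^{|x|^2/4T}u(T)\in L^2(\R^n)$, then $u=0$.
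\end{theorem}

The free threshold also persists, under suitable assumptions on the potential, for the Schr\"odinger equation \cite{EKPV10} and the unitary harmonic oscillator \cite{CF}. Endpoint examples are given in these papers and in \cite{FS}. Logarithmic convexity for the complex Ginzburg--Landau operator is studied in \cite{EKPV08,DLZ}. Directional results for unitary metaplectic operators, without potentials, are in \cite{CGP}.

\subsection{Hardy's uncertainty principle for the oscillator semigroup}
Let $q$ be a complex quadratic form on $\R^{2n}$ which is dissipative and parabolic, that is,
\begin{equation}\label{eq:q}
\Re q\ge0,\qquad q(0,\xi)=Z\xi\cdot\xi\quad\text{with }Z=Z^\top,\ \Re Z>0 .
\end{equation}
Let $q^\w$ be its Weyl quantization, with $\xi$ quantized as $-i\nabla$. The propagators $e^{-tq^\w}$ belong to the oscillator semigroup. We study
\begin{equation}\label{eq:main}
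Pu:=\partial_tu+q^\w u=V(t,x)u\qquad\text{on }(0,T)\times\R^n,
\end{equation}
where $V$ is bounded and complex-valued. A \emph{solution} is a function $u\in C([0,T];L^2(\R^n))$ satisfying \eqref{eq:main} in the sense of distributions.

We denote real and imaginary parts by subscripts, as in $z=z_1+iz_2$. We call $q$ \emph{isotropic} if
\begin{equation}\label{eq:iso}
-q^\w=z\Delta+\beta\Big(x\cdot\nabla+\frac n2\Big)-\frac\omega4|x|^2,\qquad z,\beta,\omega\in\C,\quad z_1>0,\quad \beta_2^2\le z_1\omega_1 .
\end{equation}
The two inequalities are equivalent to \eqref{eq:q}. When $n=1$, every form satisfying \eqref{eq:q} is isotropic. Put
\begin{equation}\label{eq:inv}
d=\beta^2+z\omega,\qquad \tau=\frac{z_2}{z_1},\qquad g=d_1+\tau d_2,\qquad \sigma_0=-\beta_1-\tau\beta_2,\qquad \kappa=\Re\frac1z .
\end{equation}
We call $d$ the \emph{discriminant}. Observe that $g-\sigma_0^2=(1+\tau^2)(z_1\omega_1-\beta_2^2)\ge0$.

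For $V=0$, a Gaussian $a(t)e^{-\mu(t)|x|^2/4}$ solves the equation, with a suitable $a\neq0$, if and only if $w=z\mu-\beta$ satisfies $\dot w=d-w^2$. Write $w=\sigma-\tau y+iy$ with $\sigma,y$ real. Then $\Re\mu=\kappa(\sigma-\sigma_0)$, and the Riccati equation becomes
\begin{align}
\dot\sigma&=g-\sigma^2+(1+\tau^2)y^2,\label{eq:sigma}\\
\dot y&=d_2+2\tau y^2-2\sigma y.\label{eq:yfree}
\end{align}
The \emph{free threshold} is the best decay that a Gaussian can reach:
\[
\Gamma_0(T)=\sup\{\Re\mu(T):\Re\mu(0)\ge0\}.
\]
Cordero, Giacchi and Malinnikova recently proved Hardy's uncertainty principle for the whole oscillator semigroup in dimension one. For \eqref{eq:main}, after the dilation that turns their weight $e^{-\pi\gamma x^2}$ into $e^{-\gamma x^2/4}$, their result and its proof give the following.

\begin{theorem}[{\cite[Theorem 1.7]{CGM}}]\label{thm:CGM}
Let $n=1$, $V=0$ and $u(0)\in L^2(\R)$. If $|u(T,x)|\lesssim e^{-\gamma x^2/4}$ with $\gamma\ge\Gamma_0(T)$, then $u=0$. The conclusion is false for $\gamma<\Gamma_0(T)$.
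\end{theorem}

They close their paper \cite[Section 6]{CGM} with two problems: whether such thresholds are preserved by lower-order perturbations, and what happens for anisotropic weights in higher dimensions.

\subsection{Present contributions}
We solve the first problem for bounded potentials and all generators \eqref{eq:iso}. For the heat equation we solve the two problems together.

\begin{definition}
Let $M\ge0$ be a real symmetric matrix. \emph{Uniqueness holds} for $(T,M)$ if, for every bounded $V$, the only solution of \eqref{eq:main} with $e^{Mx\cdot x/4}u(T)\in L^2(\R^n)$ is zero. \emph{Uniqueness fails strongly} if there are $\delta>0$, a measurable $V$ and a smooth non-zero solution $u$ such that
\[
|V(t,x)|+|u(t,x)|\lesssim e^{-\delta|x|^2},\qquad |u(T,x)|\lesssim e^{-Mx\cdot x/4-\delta|x|^2}.
\]
\end{definition}

\subsubsection{The main result}
Replace \eqref{eq:yfree} by
\begin{equation}\label{eq:y}
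\dot y=|d_2+2\tau y^2|-2\sigma y ,
\end{equation}
and let $\us$ solve $\dot\us=g-\us^2$, $\us(0)=\sigma_0$. Let $0\le s\le T$ and $\lambda\ge0$, with $s\lambda=0$. The \emph{extremal} $(\sigma_{s,\lambda},y_{s,\lambda})$ is equal to $(\us,0)$ on $[0,s)$. On $[s,T]$ it is the solution of \eqref{eq:sigma}, \eqref{eq:y} with value $(\us(s),\lambda)$ at time $s$. The extremals form a one-parameter family, and we set
\begin{equation}\label{eq:Gamma}
\Gamma(T)=\kappa\Big(\sup_{s,\lambda}\sigma_{s,\lambda}(T)-\sigma_0\Big).
\end{equation}

\begin{theorem}[Hardy's uncertainty principle with bounded potentials]\label{thm:main}
Let $n\ge1$, let $q$ be isotropic and let $T>0$. Then $\Gamma(T)<\infty$, and:
\begin{enumerate}[(i)]
\item if $\gamma>\Gamma(T)$, uniqueness holds for $(T,\gamma I)$;
\item if $0\le\gamma<\Gamma(T)$, uniqueness fails strongly for $(T,\gamma I)$.
\end{enumerate}
\end{theorem}

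\subsubsection{The breakdown of the free threshold}
Let $\ddot\ell=d\ell$, $\ell(0)=1$, $\dot\ell(0)=\sigma_0$. Denote by $T_*\in(0,\infty]$ the first positive zero of $\Re\ell$.

\begin{theorem}\label{thm:persist}
Let $q$ be isotropic.
\begin{enumerate}[(i)]
\item If $d\in\R$, then $T_*=\infty$ and $\Gamma(T)=\Gamma_0(T)$ for every $T>0$.
\item If $d\notin\R$, then $T_*<\infty$ and $\Gamma(T)>\Gamma_0(T)$ for every $T>T_*$.
\item If $\tau d_2\ge0$, then $\Gamma(T)=\Gamma_0(T)$ for every $T\le T_*$.
\end{enumerate}
\end{theorem}

\subsubsection{Anisotropic decay}
For $\nu,\lambda\ge0$ let $m_{\nu,\lambda}=\dot\ell/\ell$, where now
\begin{equation}\label{eq:ell}
\ddot\ell=\frac{\lambda}{(1+\nu^2t^2)\,\ell},\qquad \ell(0)=1,\quad\dot\ell(0)=0 .
\end{equation}
Define $\K:[0,1)\to\R$ by
\[
\K\Big(\frac{\nu^2}{1+\nu^2}\Big)=\sup_{\lambda\ge0}m_{\nu,\lambda}(1).
\]

\begin{theorem}\label{thm:aniso}
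Let $n\ge2$ and $P=\partial_t-\Delta$. Let $M\ge0$ have smallest eigenvalue $\gamma_-$ and largest eigenvalue $\gamma_+$, and assume $T\gamma_-<1$.
\begin{enumerate}[(i)]
\item If $T\gamma_+>\K(T\gamma_-)$, uniqueness holds for $(T,M)$.
\item If $T\gamma_+<\K(T\gamma_-)$, uniqueness fails strongly for $(T,M)$.
\end{enumerate}
The function $\K$ is continuous, $\K>1$ on $[0,1)$, and
\[
\K(0)=\max_{r>0}\ 2re^{-r^2}\int_0^re^{s^2}\,ds=1.2847\ldots
\]
\end{theorem}

The remaining case $T\gamma_-\ge1$ is Theorem \ref{thm:EKPV}.

\subsection{Comments on the main results}
\begin{enumerate}
\item Here is the heuristic behind \eqref{eq:y}. A potential can introduce or remove a Gaussian wherever another Gaussian dominates it. In this way the solution can pass from a trajectory of \eqref{eq:sigma}, \eqref{eq:yfree} to one with the same $\sigma$ and with the same or smaller $|y|$. The best strategy is to wait at $y=0$, and then always choose the sign of $y$ that makes $|y|$ grow fastest.

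\item The discriminant is real for the complex Ginzburg--Landau and Davies equations, so their free thresholds survive every bounded potential. For the complex harmonic oscillator the free threshold is lost after a quarter period. See Section \ref{sec:examples}.

\item For $V=0$, the condition $T\gamma_+>1$ is enough for uniqueness, by Hardy's theorem in one variable. Theorem \ref{thm:aniso} shows that this threshold is never the correct one for perturbed equations when $T\gamma_-<1$.

\item Remark 1 of \cite{EKPV16} (we refer to the arXiv version) states without proof that the theorem of that paper remains true with $x_1^2$ in place of $|x|^2$. By Theorem \ref{thm:aniso}, this is not so for $n\ge2$, and the sharp constant has to be multiplied by $\K(0)$. The argument in \cite{EKPV16} cancels the term $-8a\Delta$ of a commutator against a multiple of the symmetric part of the conjugated operator. With a weight in $x_1$ alone, the commutator contains only $-8a\partial_1^2$, and a negative transverse term is left. Theorem \ref{thm:EKPV} itself is not affected.

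\item The proofs rest on two results valid for every $q$ satisfying \eqref{eq:q}, in every dimension. Proposition \ref{prop:visc} says that the Gaussian decay rate of a solution satisfies a second-order differential inequality in the viscosity sense. Theorem \ref{thm:real} says that every positive quadratic rate satisfying this inequality strictly occurs.

\item Several ingredients are classical. The local Carleman estimate goes back to H\"ormander \cite[Chapter VIII]{Hor63}; see \cite[Section 7.2]{Zworski} for its semiclassical form. We combine it with half-relaxed limits \cite{BP} and the sliding method \cite{BN}, which replace the iteration of weights in \cite{EKPV10,EKPV16}. Building counterexamples from solutions that take turns being dominant is an idea of the non-uniqueness literature \cite{Plis,Hor75,Alinhac,Meshkov}. We handle the zeros of the superposition by a random choice of coefficients and a quadratic correction.
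\end{enumerate}

\medskip
\noindent\textbf{Outline.} Section \ref{sec:pre} contains the symbol computations. Sections \ref{sec:exp} and \ref{sec:real} prove the two general results. Theorems \ref{thm:main} and \ref{thm:persist} are proved in Section \ref{sec:main}, and Theorem \ref{thm:aniso} in Section \ref{sec:aniso}. Section \ref{sec:examples} treats concrete equations, and Section \ref{sec:concl} lists what is left open.

\section{Prerequisites}\label{sec:pre}

\subsection{Notation and basic facts}
We write $Q=[0,T]\times\R^n$, $X=(t,x)$, $\Sph=\{|x|=1\}$ and $\jx=(1+|x|^2)^{1/2}$. Neighbourhoods are relative to $Q$. The dot product is bilinear, $\nabla$ acts in $x$, and $\{f,f'\}=\partial_\xi f\cdot\partial_xf'-\partial_xf\cdot\partial_\xi f'$.

The maximal realization of $-q^\w$ has the Schwartz class as a core and generates a contraction semigroup on $L^2$ \cite[Section 4]{Hor95}. Solutions therefore satisfy Duhamel's formula, and $u(0)=0$ implies $u=0$. By local parabolic regularity, $\partial_tu$ and $\nabla^2u$ are locally square integrable on $(0,T]\times\R^n$.

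\subsection{Pseudoconvex and pseudoconcave weights}
For a real $C^2$ function $\psi(t,x)$, put
\begin{equation}\label{eq:pc}
\begin{gathered}
p=p_1+ip_2=q(x,\xi+i\nabla\psi)-\partial_t\psi,\\
c=-\partial_tp_1+\{p_1,p_2\}=-\Re\big(\partial_tp+i\,\overline{\partial_\xi p}\cdot\partial_xp\big).
\end{gathered}
\end{equation}
The set $\{\xi\in\R^n:p_1(X,\xi)=0\}$ is compact, since $\Re Z>0$.

\begin{definition}
The weight $\psi$ is \emph{pseudoconvex} at $X$ if $c(X,\xi)>0$ whenever $p_1(X,\xi)=0$. It is \emph{pseudoconcave} at $X$ if there is $\xi$ with $p_1(X,\xi)=0$ and $c(X,\xi)<0$.
\end{definition}

Pseudoconvexity is an open condition on the $2$-jet of $\psi$.

\begin{lemma}\label{lem:radial}
Let $q$ be isotropic, $\sigma\in C^2$, and $\psi=\kappa(\sigma(t)-\sigma_0)|x|^2/4$. Define $Y$ by $\dot\sigma=g-\sigma^2+(1+\tau^2)Y$, and let $x\ne0$. If $Y<0$, then $\psi$ is pseudoconvex at $(t,x)$. If $Y=y^2$ with $y>0$, then $\psi$ is pseudoconvex when $\dot y>|d_2+2\tau y^2|-2\sigma y$, and pseudoconcave when $\dot y<|d_2+2\tau y^2|-2\sigma y$.
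\end{lemma}

\begin{proof}
Let $\xi_0$ be dual to $t$. Then $c$ is the space-time Poisson bracket of $p_1$ and $\xi_0+p_2$. Replacing $\psi$ by $\psi+i\theta$ in \eqref{eq:pc}, with $\theta$ real, composes these two functions with the canonical map $(\xi_0,\xi)\mapsto(\xi_0-\partial_t\theta,\xi-\nabla\theta)$. We may therefore compute with the weight $(\sigma+\beta)|x|^2/4z$, whose real part is $\psi$. This gives
\[
p=z|\xi|^2+i\sigma x\cdot\xi+\frac{d-\sigma^2-\dot\sigma}{4z}|x|^2
=z|\xi|^2+i\sigma x\cdot\xi-\frac{Y-i(d_2+\tau Y)}{4z_1}|x|^2 .
\]
Hence
\[
p_1=z_1|\xi|^2-\frac{Y|x|^2}{4z_1},\qquad
c=\frac{\dot Y+2\sigma Y}{4z_1}|x|^2+2\sigma z_1|\xi|^2+(d_2+2\tau Y)\,x\cdot\xi .
\]
If $Y<0$, then $p_1$ has no zeros. If $Y=y^2$, it vanishes for $|\xi|=y|x|/2z_1$. The minimum of $c$ on this sphere is
\[
\frac{y|x|^2}{2z_1}\big(\dot y+2\sigma y-|d_2+2\tau y^2|\big).\qedhere
\]
\end{proof}

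For the heat equation, let $\psi=\frac14\sum_jm_j(t)x_j^2$ and $Y_j=\dot m_j+m_j^2$. Then $p_2=\sum_jm_jx_j\xi_j$, and
\begin{equation}\label{eq:heatc}
p_1=|\xi|^2-\frac14\sum_jY_jx_j^2,\qquad
c=\frac14\sum_j(\dot Y_j+2m_jY_j)x_j^2+2\sum_jm_j\xi_j^2 .
\end{equation}

\subsection{Matrix algebra}
The next lemma is due to H\"ormander \cite[Chapter VI]{Hor63}. We include a proof.

\begin{lemma}\label{lem:alg}
If $e,f\in\C^N$ and $\Re(\bar e\cdot f)>0$, there is a complex symmetric matrix $H$ with $\Re H>0$ and $He=f$.
\end{lemma}

\begin{proof}
The map $H\mapsto He$ sends the symmetric matrices onto $\C^N$. So the image of $\{\Re H>0\}$ is an open convex cone. If $f$ is not in it, there is $v\ne0$ with $\Re(v\cdot He)\ge0\ge\Re(v\cdot f)$ whenever $\Re H\ge0$. Taking $H=axx^\top$, with $x$ real and $\Re a\ge0$, gives $(v\cdot x)(e\cdot x)\ge0$. Thus $(v\cdot x)/(\bar e\cdot x)$ is non-negative wherever it is defined. On each real line it is a fractional linear function, so it is constant. Hence $v$ is a positive multiple of $\bar e$, contradicting $\Re(v\cdot f)\le0$.
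\end{proof}

\section{The decay exponent of a solution}\label{sec:exp}

In this section $q$ satisfies \eqref{eq:q}, and $u$ is a solution with
\[
e^{\phi_T}u(T)\in L^2(\R^n),\qquad \phi_T(x)=Mx\cdot x/4 .
\]
For $0<h\le1$ put $u_h(t,x)=u(t,h^{-1/2}x)$, and define $V_h$ in the same way. Then
\begin{equation}\label{eq:scaled}
\big(h\partial_t+q^\w(x,-ih\nabla)\big)u_h=hV_hu_h .
\end{equation}
The \emph{decay exponent} of $u$ is
\[
\Phi(X)=\sup_U\ \liminf_{h\to0}\big(-h\log\|u_h\|_{L^2(U)}\big),
\]
where $U$ runs over the open neighbourhoods of $X$ in $Q$. It takes values in $[0,\infty]$, it is lower semicontinuous, and $\Phi(t,rx)=r^2\Phi(t,x)$ for $r>0$. Moreover, $\Phi(t,0)=0$ whenever $u(t)\ne0$.

Let $\psi$ be continuous, and let $F\subset(0,T]\times\R^n$ be a compact set on which $\Phi>\psi$. Then there is $\delta>0$ such that, for small $h$,
\begin{equation}\label{eq:small}
\|e^{\psi/h}u_h\|_{L^2(F)}+\|e^{\psi/h}h\nabla u_h\|_{L^2(F)}\le e^{-\delta/h}.
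\end{equation}
For the first term, cover $F$ by finitely many small neighbourhoods. For the second, use in addition the Caccioppoli inequality $\|\chi h\nabla u_h\|_{L^2}\le C\|u_h\|_{L^2(\operatorname{supp}\chi)}$. It is obtained by multiplying \eqref{eq:scaled} by $\chi^2\bar u_h$, where $\chi$ is a cutoff vanishing near $t=0$.

\begin{proposition}\label{prop:visc}
Let $X_0=(t_0,x_0)$, with $0<t_0\le T$ and $\Phi(X_0)<\infty$. If $t_0=T$, assume also that $\Phi(X_0)<\phi_T(x_0)$. If $\psi\in C^2$ and $\Phi-\psi$ has a local minimum at $X_0$, then $\psi$ is not pseudoconvex at $X_0$.
\end{proposition}

\begin{proof}
Suppose that it is. Replace $\psi$ by its second-order Taylor polynomial minus $\eps|X-X_0|^2$, and add a constant. Then $\psi$ is smooth and still pseudoconvex at $X_0$. Also $\psi(X_0)=\Phi(X_0)$, and $\psi<\Phi$ in a punctured neighbourhood of $X_0$.

Let $A=p_1^\w$ and $B=p_2^\w$ be the semiclassical Weyl quantizations. Conjugating the operator in \eqref{eq:scaled} by $e^{\psi/h}$ gives $P_\psi=h\partial_t+A+iB$. The symbols $p_1,p_2$ are quadratic in $\xi$ with constant leading coefficients, so $i[A,B]=h\{p_1,p_2\}^\w$. For smooth $f$ supported near $X_0$, integration by parts gives
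\[
\int\|P_\psi f\|^2dt=\int\Big(\|Af\|^2+\|(h\partial_t+iB)f\|^2+h\langle c^\w f,f\rangle\Big)dt+h\langle Af,f\rangle\big|_{t=T}.
\]
The symbol $c$ has degree at most two in $\xi$, and $p_1$ is elliptic for large $\xi$. By pseudoconvexity, there are $K,\eps_0>0$ with $c+Kp_1^2\ge2\eps_0(1+|\xi|^2)^2$ near $X_0$. G\aa rding's inequality gives $\langle c^\w f,f\rangle+K\|Af\|^2\ge\eps_0\|f\|^2$ for small $h$. We also have $\langle Af,f\rangle\ge-C\|f\|^2$. Consequently,
\begin{equation}\label{eq:carleman}
\eps_0h\|f\|^2_{L^2(Q)}\le\|P_\psi f\|^2_{L^2(Q)}+Ch\|f(T)\|^2 .
\end{equation}

By density, \eqref{eq:carleman} applies to $f=e^{\psi/h}\chi u_h$, where $\chi$ has small support and equals $1$ near $X_0$. The function $P_\psi f$ is the sum of $hV_hf$ and a commutator term. The first is absorbed by the left-hand side. The second is exponentially small by \eqref{eq:small}. If $t_0<T$, we may assume $f(T)=0$. If $t_0=T$, then $\psi(T,\cdot)<\phi_T$ on the support of $\chi(T,\cdot)$, so $\|f(T)\|$ is exponentially small. Thus $\|f\|_{L^2(Q)}\le e^{-\delta/h}$ for some $\delta>0$ and all small $h$. This gives $\Phi(X_0)\ge\psi(X_0)+\delta$, a contradiction.
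\end{proof}

\begin{corollary}[Sliding]\label{cor:slide}
Let $\alpha$ run over a compact interval, and let $s_\alpha\in[0,T]$ be continuous in $\alpha$. Let $\psi_\alpha=M_\alpha(t)x\cdot x/4$, where $M_\alpha(t)$ is real symmetric, of class $C^2$ in $t\in[s_\alpha,T]$ and jointly continuous in $(\alpha,t)$. Assume that, for every $\alpha$:
\begin{enumerate}[(a)]
\item $\psi_\alpha$ is pseudoconvex on $(s_\alpha,T]\times\Sph$;
\item $\psi_\alpha<\Phi$ on $\{s_\alpha\}\times\Sph$;
\item $M_\alpha(T)<M$.
\end{enumerate}
If $\psi_\alpha<\Phi$ on $[s_\alpha,T]\times\Sph$ for one value of $\alpha$, then this holds for all $\alpha$.
\end{corollary}

\begin{proof}
The set of $\alpha$ for which the inequality holds is open, by lower semicontinuity. If $\alpha$ is in its closure, then $\psi_\alpha\le\Phi$ on $(s_\alpha,T]\times\Sph$. By homogeneity, a point of equality would be a local minimum of $\Phi-\psi_\alpha$. This is excluded by (a), (c) and Proposition \ref{prop:visc}. Together with (b), this shows that the set is also closed.
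\end{proof}

\begin{corollary}\label{cor:vanish}
Let $q$ be isotropic. If there is $\eps>0$ such that $\Phi(t,x)=\infty$ for $0<t<\eps$ and $x_1\ne0$, then $u=0$.
\end{corollary}

\begin{proof}
If $u\ne0$, then $u(0)\neq0$, so $\Phi(t_0,0)=0$ for some $t_0\in(0,\min(\eps,T))$. For every $\Lambda$, the weight $\psi=x_1+\Lambda x_1^2$ satisfies $\psi\le\Phi$ near $(t_0,0)$, with equality at this point. There, the compact set $\{p_1=0\}$ does not depend on $\Lambda$. By \eqref{eq:pc},
\[
c=c|_{\Lambda=0}+2\Lambda|\partial_{\xi_1}p|^2=c|_{\Lambda=0}+8\Lambda|z|^2(\xi_1^2+1).
\]
So $\psi$ is pseudoconvex at $(t_0,0)$ for large $\Lambda$, contradicting Proposition \ref{prop:visc}.
\end{proof}

\section{Solutions with prescribed decay}\label{sec:real}

\begin{theorem}\label{thm:real}
Let $q$ satisfy \eqref{eq:q}, and let $M(t)$ be positive definite and of class $C^2$ on $[0,T]$. Assume that $\phi=M(t)x\cdot x/4$ is pseudoconcave at every point of $[0,T]\times\Sph$. Then for every $\eps>0$ there are $\delta>0$, a measurable $V$ and a non-zero $u\in C^\infty(Q)$ such that
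\[
Pu=Vu,\qquad |V|\lesssim e^{-\delta|x|^2},\qquad |u|\lesssim e^{-\phi+\eps|x|^2}\qquad\text{on }Q .
\]
In particular, uniqueness fails strongly for $(T,M')$ whenever $0\le M'<M(T)$.
\end{theorem}

\begin{proof}
The number $\delta>0$ may decrease from line to line.

\smallskip
\emph{Step 1. A Gaussian that touches $\phi$ from above.}
Fix $X_0=(t_0,x_0)\in Q$ with $1\le|x_0|\le2$. Let $p,c$ be the symbols \eqref{eq:pc} of $\phi$. By homogeneity, there is $\xi$ with $p_1(X_0,\xi)=0$ and $c(X_0,\xi)<0$. At this point put
\[
e=(1,-i\partial_\xi p),\qquad f=(\partial_tp,\partial_xp).
\]
Then $\Re(\bar e\cdot f)=-c>0$. Let $H$ be given by Lemma \ref{lem:alg}, and let $H'$ be its spatial block. Solve
\begin{equation}\label{eq:eik}
\partial_t\varphi=q(x,i\nabla\varphi),\qquad
\varphi(t_0,x)=\phi(t_0,x)-i\xi\cdot(x-x_0)+\tfrac12H'(x-x_0)\cdot(x-x_0).
\end{equation}
This is an ordinary differential equation in the space of polynomials of degree at most two in $x$. It has a solution for $t$ near $t_0$.

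The difference $\vartheta=\varphi-\phi$ satisfies $\partial_t\vartheta=p(t,x,i\nabla\vartheta)$. So $\Re\vartheta$ and its space-time gradient vanish at $X_0$. Differentiating the equation shows that the space-time Hessian $\vartheta''(X_0)$ satisfies $\vartheta''(X_0)e=f$. Since the first component of $e$ is $1$, a symmetric matrix with this property is determined by its spatial block. Hence $\vartheta''(X_0)=H$, and
\[
\Re\varphi-\phi\gtrsim|X-X_0|^2\qquad\text{near }X_0 .
\]

\smallskip
\emph{Step 2. Superposition.}
Take a small closed ball $B\subset\{1/2<|x|<4\}$ centred at $X_0$, and let $B'$ be the concentric open ball of half the radius. Subtract a small positive constant from $\varphi$. The equation in \eqref{eq:eik} is preserved, and in $Q$ we obtain
\begin{equation}\label{eq:mode}
\Re\varphi(X_0)<\phi(X_0),\qquad \Re\varphi\ge\phi-\eps|x|^2\ \text{ on }B,\qquad \Re\varphi\ge\phi+\delta|x|^2\ \text{ on }B\setminus B'.
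\end{equation}
By compactness, there are finitely many such pairs $(\varphi_j,B_j)$ for which the sets $B_j\cap\{\Re\varphi_j<\phi\}$ cover $[0,T]\times\{1\le|x|\le2\}$. Choose smooth $\chi_j$ supported in $B_j$ and equal to $1$ on $B_j'$.

For $R=2^k$, $k\ge0$, put $\varphi_{jk}(t,x)=R^2\varphi_j(t,x/R)$, and let $B_{jk}$ be the corresponding dilate of $B_j$. The function $\varphi_{jk}$ solves the equation in \eqref{eq:eik}, and its spatial Hessian depends only on $j$ and $t$. Hence there is a smooth $a_j(t)\neq0$ with $P(a_je^{-\varphi_{jk}})=0$ for all $k$. The transport equation
\[
\partial_t\ell-i\,\partial_\xi q(x,i\nabla\varphi_j)\cdot\nabla\ell=0
\]
is a linear ordinary differential equation in the space of affine functions of $x$. Let $\ell_{j0},\dots,\ell_{jn}$ be a basis of its solutions. Then $P$ also annihilates $a_je^{-\varphi_{jk}}\ell_{jl}(t,x/R)$.

Let $\chi_0\in C_c^\infty(\R^n)$ be equal to $1$ for $|x|\le2$, and set
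\[
v=\chi_0(x)\Big(\alpha_0+\sum_{l=1}^n\alpha_lx_l\Big)+\sum_{j,k}\chi_j(t,2^{-k}x)\,a_j(t)\,e^{-\varphi_{jk}}\sum_{l=0}^n\alpha_{jkl}\,\ell_{jl}(t,2^{-k}x).
\]
All the coefficients $\alpha$ lie in the unit disc. The number of non-zero terms at each point is bounded. Define
\[
\Psi(X)=\min\big(\{\phi(X)\}\cup\{\Re\varphi_{jk}(X):X\in B_{jk}\}\big),\qquad E=e^{-\Psi}.
\]
By \eqref{eq:mode}, $\Re\varphi_{jk}$ does not attain this minimum near $\partial B_{jk}$. So $\Psi$ is locally Lipschitz, with space-time gradient $O(\jx^2)$, and $\phi-\eps|x|^2\le\Psi\le\phi$.

Put $F=Pv$. Apart from a compactly supported term, only derivatives of the $\chi_j$ contribute to $F$, and on their supports the last inequality in \eqref{eq:mode} holds. Hence, for all space-time derivatives and uniformly in the coefficients,
\begin{equation}\label{eq:vF}
|\partial^\gamma v|\le C_\gamma\jx^{2|\gamma|}E,\qquad |\partial^\gamma F|\le C_\gamma e^{-\delta|x|^2}E .
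\end{equation}

\smallskip
\emph{Step 3. Choice of the coefficients.}
We claim that the coefficients can be chosen so that
\begin{equation}\label{eq:jet}
|v|+|\nabla v|\gtrsim\jx^{-8}E\qquad\text{on }Q .
\end{equation}
Take them independent and uniformly distributed in the unit disc. Let $J=E^{-1}(v,\nabla v)\in\C^{n+1}$.

If $|x|\ge1$, then $\Psi(X)=\Re\varphi_{jk}(X)<\phi(X)$ for some $j,k$. By \eqref{eq:mode}, the corresponding cutoff equals $1$ near $X$. Fix all the coefficients except $\alpha_{jk0},\dots,\alpha_{jkn}$. Then $J(X)$ is a complex affine function of these, whose determinant has modulus $\gtrsim\jx^{-n}$. For $|x|<1$ the same is true with $\alpha_0,\dots,\alpha_n$. Therefore, for every $X\in Q$ and $\eta>0$,
\[
\mathbb P\big(|J(X)|\le\eta\big)\lesssim\jx^{2n}\eta^{2n+2}.
\]
Let $R\ge1$ and $0<\eta\le1$. On $Q_R=[0,T]\times\{|x|\le R\}$, the function $J$ has Lipschitz constant $O(R^4)$, by \eqref{eq:vF}. A net of mesh $\eta R^{-4}$ in $Q_R$ has $O(R^n(R^4/\eta)^{n+1})$ points. Hence
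\[
\mathbb P\Big(\min_{Q_R}|J|\le\eta\Big)\lesssim R^{7n+4}\eta^{n+1}.
\]
Take $\eta=\eta_0R^{-8}$ and sum over $R=1,2,4,\dots$. For small $\eta_0$ the sum is less than $1$. This proves \eqref{eq:jet}.

\smallskip
\emph{Step 4. Correction at the zeros.}
For $K\ge1$ put
\[
G=2Z\nabla v\cdot\nabla\bar v+K|v|^2,\qquad b=F/G,\qquad u=v+b|v|^2 .
\]
Since $Z$ is symmetric and $\Re Z>0$, we have $\Re G\ge c_0|\nabla v|^2+K|v|^2$ with $c_0>0$. By \eqref{eq:jet}, $G$ does not vanish, so $u$ is smooth. The same lower bound gives $|G|\gtrsim\sqrt K\,|v|\,(|v|+|\nabla v|)$. By \eqref{eq:vF} and \eqref{eq:jet}, it follows that $|bv|\lesssim K^{-1/2}$. Fix $K$ so large that $|bv|\le1/2$. Then
\[
|v|/2\le|u|\le2|v| .
\]
In particular, $u\ne0$ and $|u|\lesssim e^{-\phi+\eps|x|^2}$.

By \eqref{eq:vF} and \eqref{eq:jet}, $|\partial^\gamma b|\lesssim e^{-\delta|x|^2}E^{-1}$ for $|\gamma|\le2$. Expand $P(bv\bar v)$ by the Leibniz rule. The only term without an undifferentiated factor $v$ or $\bar v$ is $-2bZ\nabla v\cdot\nabla\bar v$, and
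\[
F-2bZ\nabla v\cdot\nabla\bar v=Kb|v|^2 .
\]
The coefficients of $P$ are polynomials. Hence $|Pu|\lesssim e^{-\delta|x|^2}|v|\le2e^{-\delta|x|^2}|u|$. Set $V=Pu/u$ where $u\ne0$, and $V=0$ elsewhere. The last assertion of the theorem follows by taking $\eps$ small.
\end{proof}

\section{Proof of the main result}\label{sec:main}

Throughout this section $q$ is isotropic. Since $\sigma_0^2\le g$, the function $\us$ is non-decreasing and $|\us|\le\sqrt g$.

\subsection{The extremals}

\begin{lemma}\label{lem:ext}
Every extremal is defined on $[0,T]$ and satisfies
\[
y\ge0,\qquad \sigma\ge\us,\qquad |\sigma(t)|+y(t)\le C(1+1/t),
\]
where $C$ depends only on $q$. Moreover, there is $t_1>0$, depending only on $q$, such that
\[
\liminf_{\lambda\to\infty}\sigma_{0,\lambda}(t)\ge\frac1{2t}\qquad\text{for }0<t\le\min(t_1,T).
\]
\end{lemma}

\begin{proof}
The first two inequalities follow from $\dot y\ge-2\sigma y$ and $\dot\sigma\ge g-\sigma^2$. Put $W=\sigma-|\tau|y+iy$, so that $\sigma=\Re((1-i|\tau|)W)$. We have $|d_2+2\tau y^2|=2|\tau|y^2+O(1)$. Hence $\dot W=-W^2+O(1)$, both before and after time $s$. Thus
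\begin{equation}\label{eq:invW}
\frac d{dt}\frac1W=1+O(|W|^{-2}).
\end{equation}
Suppose that $|W(t)|\ge A/\eps$, where $\eps=\min(t,\eps_0)$. Integrating \eqref{eq:invW} backwards gives
\[
1/W(t-\eps)=-\eps\big(1+O(1/A)+O(\eps^2)\big).
\]
If $A$ is large and $\eps_0$ is small, then $\sigma(t-\eps)\le-1/(2\eps)<\sigma_0$, which is impossible. This proves the upper bound, and therefore existence on $[0,T]$.

For $s=0$ and $\lambda\to\infty$ we have $1/W(0)\to0$. Then \eqref{eq:invW} gives $1/W(t)=t+O(t^3)+o(1)$ for small $t$, which proves the last assertion.
\end{proof}

In particular $\Gamma(T)<\infty$. Every extremal on $[0,T-t_0]$ extends to an extremal on $[0,T]$. By Lemma \ref{lem:ext}, $\dot\sigma$ is uniformly bounded on $[T/2,T]$. Hence
\begin{equation}\label{eq:usc}
\Gamma(T-t_0)\le\Gamma(T)+C_Tt_0,\qquad 0\le t_0\le T/2 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:main} (i)}
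Let $u$ be a solution with $e^{\gamma|x|^2/4}u(T)\in L^2$, where $\gamma>\Gamma(T)$. Let $\Phi$ be its decay exponent, and put
\[
\Sigma(t)=\sigma_0+\frac4\kappa\min_{x\in\Sph}\Phi(t,x)\ \ge\ \sigma_0 .
\]
We apply Corollary \ref{cor:slide} to the weights of Lemma \ref{lem:radial}. For these weights, $\psi<\Phi$ on $\Sph$ means $\sigma<\Sigma$. Condition (c) reads $\kappa(\sigma(T)-\sigma_0)<\gamma$.

\smallskip
\emph{Step 1. We have $\Sigma\ge\us$.}
For $0\le\alpha\le1$, the function $\bar\sigma=(1-\alpha)\sigma_0+\alpha\us$ satisfies $\dot{\bar\sigma}+\bar\sigma^2\le g$, by convexity. Let $K=2\sqrt g+2$ and $0<\eps\le e^{-KT}$. Then $\sigma=\bar\sigma-\eps e^{Kt}$ satisfies $\dot\sigma+\sigma^2<g$, so the corresponding weight is pseudoconvex.

Condition (b) holds with $s_\alpha=0$, since $\sigma(0)<\sigma_0$. Condition (c) holds since $\sigma(T)<\us(T)=\sigma_{T,0}(T)$. For $\alpha=0$ we have $\sigma<\sigma_0\le\Sigma$. Slide to $\alpha=1$ and let $\eps\to0$.

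\smallskip
\emph{Step 2. We have $\Sigma\ge\sigma_{0,\Lambda}$ for every $\Lambda\geq0$.}
Let $(s,\lambda)$ move along the segments from $(T,0)$ to $(0,0)$ and from $(0,0)$ to $(0,\Lambda)$. On $[s,T]$, solve \eqref{eq:sigma} together with
\[
\dot y=|d_2+2\tau y^2|-2\sigma y+\eps,\qquad (\sigma,y)(s)=(\us(s)-\eps,\lambda+\eps).
\]
The vector field is locally Lipschitz and the parameter set is compact. So for small $\eps$ these solutions exist, and they converge uniformly to the extremals as $\eps\to0$. Hence (c) holds for small $\eps$.

We have $y>0$ and $\sigma\in C^2$, so (a) follows from Lemma \ref{lem:radial}. Condition (b) follows from Step 1. For $s=T$ the interval $[s,T]$ is a point, and the inequality $\sigma<\Sigma$ is just (b). Slide to $(0,\Lambda)$ and let $\eps\to0$.

\smallskip
\emph{Step 3. Conclusion.}
By Step 2 and Lemma \ref{lem:ext}, $\Sigma(t)\ge1/(2t)$ for small $t$. By \eqref{eq:usc}, the same argument applies to $u$ on $[t_0,T]$ for all small $t_0$. So there is $\eps>0$ such that
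\[
\Sigma(t)\ge\frac1{2(t-t_0)}\qquad\text{for }0<t_0<t<\eps .
\]
Letting $t_0\uparrow t$ gives $\Sigma=\infty$ on $(0,\eps)$. By Corollary \ref{cor:vanish}, $u=0$. \qed

\subsection{Proof of Theorem \ref{thm:main} (ii)}\label{ss:ii}
Choose an extremal with $\kappa(\sigma_{s,\lambda}(T)-\sigma_0)>\gamma$. We may assume $s<T$, because $\sigma_{T,0}\le\sigma_{0,0}$. If $d_2=0$ we may assume $s=0$, because then $\sigma_{s,0}=\us$ for all $s$.

Let $N(\sigma,y)$ be the right-hand side of \eqref{eq:y}. If $s=0$, put $\theta_\eps=1$. If $s>0$, let $\theta_\eps:[0,T]\to[0,1]$ be continuous, equal to $0$ on $[0,s]$ and equal to $1$ on $[s+\eps,T]$. Solve \eqref{eq:sigma} together with
\[
\dot y=\theta_\eps(t)N(\sigma,y)-\eps y,\qquad (\sigma,y)(0)=(\sigma_0+\eps,\lambda+\eps).
\]
As $\eps\to0$, the solution converges uniformly on $[0,T]$ to the extremal. It satisfies $y>0$, $\sigma>\sigma_0$ and $\sigma\in C^2$.

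Where $\theta_\eps<1$ we have $y=O(\eps)$, so $N=|d_2|+O(\eps)>0$ there. Hence $\dot y<N(\sigma,y)$ on all of $[0,T]$. By Lemma \ref{lem:radial}, the positive weight $\kappa(\sigma-\sigma_0)|x|^2/4$ is pseudoconcave on $[0,T]\times\Sph$. For small $\eps$ we have $\kappa(\sigma(T)-\sigma_0)>\gamma$, and Theorem \ref{thm:real} applies. \qed

\subsection{Proof of Theorem \ref{thm:persist}}
We regard $\sigma=\Re((1-i\tau)w)$ as a linear function of $w\in\C$. We call \emph{free} the solutions of $\dot w=d-w^2$. A free solution with $\sigma(0)\ge\sigma_0$ satisfies $\sigma\ge\us$. It exists for all $t\ge0$, because $\sigma$ would tend to $-\infty$ on approaching a pole. Gaussians with $\Re\mu(0)>0$ solve \eqref{eq:main} with $V=0$. So Theorem \ref{thm:main} (i) gives $\Gamma\ge\Gamma_0$.

Suppose first that $d_2=0$. Every extremal is then a free solution, after changing the sign of $y$ if $\tau<0$. Hence $\Gamma=\Gamma_0$. Also $\sigma_0^2\le g=d$, so $\ell>0$ and $T_*=\infty$. This proves (i), and (iii) in this case.

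Now let $d_2\ne0$. Complex conjugation changes the signs of $d_2$ and $\tau$, and preserves $\Gamma$, $\Gamma_0$ and $T_*$. So we may assume $d_2>0$. Take $\sqrt d$ in the open first quadrant, and put
\[
S(t)=\frac{\sinh(\sqrt d\,t)}{\sqrt d},\qquad \ell_a=\dot S+aS,\qquad \M_t(a)=\frac{\dot\ell_a(t)}{\ell_a(t)} .
\]
The M\"obius map $\M_t$ is the free flow, and $\M_t'(a)=\ell_a(t)^{-2}$. For real $a\ge\sigma_0$, the free solution starting at $a$ has $y>0$ for $t>0$, and it tends to $\sqrt d$. So $\arg\ell_a(t)=\int_0^ty$ increases strictly from $0$ to $\infty$. In particular $T_*$ is finite, and $\arg\ell_{\sigma_0}(T_*)=\pi/2$.

For $0\le s\le T$ define
\[
\tilde w(s)=\M_{T-s}(\us(s)),\qquad \tilde\sigma(s)=\Re\big((1-i\tau)\tilde w(s)\big),\qquad \vartheta(s)=\arg\ell_{\us(s)}(T-s).
\]
This is the result of waiting until time $s$ and then moving freely. The argument of Section \ref{ss:ii} remains valid if $N$ is replaced by the right-hand side of \eqref{eq:yfree}, which is at most $N$ and is positive at $y=0$. Combined with Theorem \ref{thm:main} (i), it gives
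\begin{equation}\label{eq:tilde}
\kappa(\tilde\sigma(s)-\sigma_0)\le\Gamma(T),\qquad 0\le s<T .
\end{equation}

\smallskip
\emph{Proof of (ii).} If $T>T_*$, then $\vartheta(0)>\pi/2$ and $\vartheta(T)=0$. Choose $s\in(0,T)$ with $\vartheta(s)=\pi/2$.

For $a\ge\sigma_0$ let $\mathbb H_a=\{w:\sigma\ge a\}\cup\{\infty\}$. For $t>0$, the map $\M_t$ has no pole in $\mathbb H_a$; at infinity this is because $S(t)\ne0$. So $\mathcal D=\M_{T-s}(\mathbb H_{\us(s)})$ is a closed disc. The derivative of $\M_{T-s}$ at the boundary point $\us(s)$ is a negative number, so it reverses the inner normal. Hence the maximum of $\sigma$ on $\mathcal D$ is attained at $\tilde w(s)$.

Along a free solution, $y$ vanishes only at isolated times, and at all other times $\dot\sigma>g-\sigma^2$. Thus $\M_s(\mathbb H_{\sigma_0})$ lies in the interior of $\mathbb H_{\us(s)}$. This includes the solution $\dot S/S$ issuing from $\infty$, for which $\sigma\to+\infty$ as $t\downarrow0$. So $\M_T(\mathbb H_{\sigma_0})$ is a compact subset of the interior of $\mathcal D$. Therefore
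\[
\Gamma_0(T)<\kappa(\tilde\sigma(s)-\sigma_0)\le\Gamma(T),
\]
by \eqref{eq:tilde}.

\smallskip
\emph{Proof of (iii).} Here $\tau\ge0$, so \eqref{eq:y} coincides with \eqref{eq:yfree}. The extremals with $s=0$ are free, and the others end at $\sigma_{s,0}(T)=\tilde\sigma(s)$. It is enough to prove $\tilde\sigma(s)\le\tilde\sigma(0)$. Put $L=\ell_{\us(s)}(T-s)$. Then $\tilde w'(s)=(g-d)L^{-2}=-id_2(1+i\tau)L^{-2}$, and so
\[
\tilde\sigma'(s)=-(1+\tau^2)\,d_2\,|L|^{-2}\sin2\vartheta(s).
\]
It remains to show that $\vartheta\le\pi/2$ when $T\le T_*$. For $0<t<T_*$, reduction of order gives
\[
S(t)=\int_0^t\ell_{\sigma_0}(t)\,\ell_{\sigma_0}(t')^{-2}\,dt' .
\]
The argument of the integrand has absolute value at most $\arg\ell_{\sigma_0}(t)<\pi/2$. So $\Re S(t)>0$. Hence $\ell_a=\ell_{\sigma_0}+(a-\sigma_0)S$ has positive real part on $[0,T_*)$ for every $a\ge\sigma_0$. This gives $\vartheta\le\pi/2$. \qed

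\section{Anisotropic decay for the heat equation}\label{sec:aniso}

Put $\rho_\nu(t)=\nu^2t/(1+\nu^2t^2)$. For $\lambda=\nu^2$ the solution of \eqref{eq:ell} is $\sqrt{1+\nu^2t^2}$, so $m_{\nu,\nu^2}=\rho_\nu$. In general, $m=m_{\nu,\lambda}$ and $Y=\dot m+m^2=\ddot\ell/\ell$ satisfy
\begin{equation}\label{eq:mY}
\dot m=Y-m^2,\qquad \dot Y=-2(m+\rho_\nu)Y,\qquad m(0)=0,\quad Y(0)=\lambda .
\end{equation}

\begin{lemma}\label{lem:K}
\begin{enumerate}[(a)]
\item If $\lambda\ge\nu^2$, then $m_{\nu,\lambda}\ge\rho_\nu$ on $[0,1]$.
\item For each $t\in(0,1]$ we have $m_{\nu,\lambda}(t)\to1/t$ as $\lambda\to\infty$, uniformly for bounded $\nu$.
\item The function $\K$ has the properties stated in Theorem \ref{thm:aniso}.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $\nu>0$ and $k=\lambda/\nu^2>1$. Write $\ell=\sqrt{1+\nu^2t^2}\;v(\arctan\nu t)$. Then $v''+v=k/v$, $v(0)=1$ and $v'(0)=0$. We must show that $v'\ge0$ on $[0,\pi/2)$. The function $f=v^2$ satisfies $v'^2=1-f+k\log f$. Consequently $f''=2+2k-4f+2k\log f$, and
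\[
f'''+(4-2k/f)f'=0,\qquad f'(0)=0,\quad f''(0)=2(k-1)>0 .
\]
By Sturm comparison with $\sin2\theta$, the function $f'$ has no zero in $(0,\pi/2)$.

(b) Let $F''=1/F$, $F(0)=1$, $F'(0)=0$. Then $F'=\sqrt{2\log F}$, and $F(r)\sim r\sqrt{2\log r}$ as $r\to\infty$. Put $a=(1+\nu^2)^{-1}$. Multiplying \eqref{eq:ell} by $\dot\ell$ and integrating gives $2a\lambda\log\ell\le\dot\ell^2\le2\lambda\log\ell$ on $[0,1]$. Separating variables, we get
\[
F(\sqrt{a\lambda}\,t)\le\ell(t)\le F(\sqrt\lambda\,t).
\]
We have $t\,m_{\nu,\lambda}(t)-1=(I(t)-1)/\ell(t)$, where $I(t)=\int_0^tt'\ddot\ell(t')\,dt'$. The bounds on $\ell$ give
\begin{equation}\label{eq:I}
a\int_0^{\sqrt\lambda\,t}\frac{r\,dr}{F(r)}\le I(t)\le\frac1a\int_0^{\sqrt{a\lambda}\,t}\frac{r\,dr}{F(r)} .
\end{equation}
As $\lambda\to\infty$, the right-hand side is $o(\sqrt\lambda)$, while $\ell(t)/\sqrt\lambda\to\infty$. This proves (b).

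(c) By (b), $m_{\nu,\lambda}(1)$ extends continuously to $\lambda=\infty$. So $\K$ is finite and continuous. The left-hand side of \eqref{eq:I} tends to infinity with $\lambda$. Hence $m_{\nu,\lambda}(1)>1$ for large $\lambda$, and $\K>1$.

For $\nu=0$ we have $\ell(t)=F(\sqrt\lambda\,t)$. Write $F(\sqrt\lambda)=e^{r^2}$. Then $F'(\sqrt\lambda)=\sqrt2\,r$ and $\sqrt\lambda=\sqrt2\int_0^re^{s^2}ds$. Therefore $m_{0,\lambda}(1)=2rD(r)$, where $D(r)=e^{-r^2}\int_0^re^{s^2}ds$ is Dawson's integral. Since $2rD=1-D'$, the maximum is attained at the inflection point of $D$. There $r=1.50197\ldots$ and $D=0.42768\ldots$, by \cite[Section 7.1]{AS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aniso}]
By parabolic scaling we may take $T=1$. We use coordinates in which $M$ is diagonal, with first entry $\gamma_+$ and last entry $\gamma_-$.

(i) If $\gamma_->0$, use the continuity of $\K$ to choose $\nu$ with $\rho_\nu(1)<\gamma_-$ and $\K(\rho_\nu(1))<\gamma_+$. If $\gamma_-=0$, take $\nu=0$. Consider the matrices $\diag(m_+,m_-,\dots,m_-)$, where
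\[
\dot m_\pm=Y_\pm-m_\pm^2,\qquad \dot Y_\pm=-2\big(m_\pm+\min(m_+,m_-)\big)Y_\pm+\eps^2,
\]
with $m_\pm(0)=-\eps$ and $Y_\pm(0)=\lambda_\pm$. Let $(\lambda_+,\lambda_-)$ move along the segments from $(0,0)$ to $(\nu^2,\nu^2)$ and from there to $(\Lambda,\nu^2)$, where $\Lambda>\nu^2$.

By \eqref{eq:mY} and Lemma \ref{lem:K} (a), the solution for $\eps=0$ is
\[
m_-=\rho_{\nu'},\qquad m_+=m_{\nu',\lambda_+},\qquad \nu'=\sqrt{\lambda_-}\,.
\]
The solutions for small $\eps>0$ therefore exist on $[0,1]$, and converge uniformly to these as $\eps\to0$.

We check the hypotheses of Corollary \ref{cor:slide}, with $s_\alpha=0$. By \eqref{eq:heatc}, $c\ge\eps^2|x|^2/4$ on $\{p_1=0\}$, which gives (a). Condition (b) holds because $m_\pm(0)<0$. For small $\eps$ we have $m_+(1)<\gamma_+$. We also have $m_-(1)<\gamma_-$. This is clear if $\gamma_->0$. If $\gamma_-=0$, then $\lambda_-=0$, so $Y_-=O(\eps^2)$ and $m_-(1)=-\eps+O(\eps^2)<0$. Thus (c) holds. Finally, for $\lambda_\pm=0$ we have $m_\pm=-\eps+O(\eps^2)<0$ on $[0,1]$, so the first weight lies below $\Phi$.

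Slide to $(\Lambda,\nu^2)$. Let $\eps\to0$, and then $\Lambda\to\infty$. By Lemma \ref{lem:K} (b), we obtain $\Phi(t,x)\ge x_1^2/4t$ for $t>0$.

The hypothesis of (i) is open in $T$, because $\K$ is continuous. So the same argument applies on $[t_0,1]$ for all small $t_0$, and gives $\Phi(t,x)\ge x_1^2/4(t-t_0)$ for $t>t_0$. Letting $t_0\uparrow t$, we find that $\Phi(t,x)=\infty$ for small $t>0$ and $x_1\ne0$. By Corollary \ref{cor:vanish}, $u=0$.

(ii) By the continuity of $\K$, there are $\nu,\lambda>0$ with $\rho_\nu(1)>\gamma_-$ and $m_{\nu,\lambda}(1)>\gamma_+$. Solve
\[
\dot m_\pm=Y_\pm-m_\pm^2,\qquad \dot Y_\pm=-2(m_\pm+m_-+\eps)Y_\pm,
\]
with $m_\pm(0)=\eps$, $Y_+(0)=\lambda$ and $Y_-(0)=\nu^2$. Then $m_\pm>0$ and $Y_\pm>0$. Put $M(t)=\diag(m_+,\dots,m_+,m_-)$. By \eqref{eq:mY}, $M(1)>M$ for small $\eps$.

Given $x\ne0$, choose $\xi$ parallel to the last coordinate axis and such that $p_1=0$. By \eqref{eq:heatc},
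\[
c=\frac14\sum_j\big(\dot Y_j+2(m_j+m_-)Y_j\big)x_j^2=-\frac\eps2\sum_jY_jx_j^2<0 .
\]
So $M(t)x\cdot x/4$ is pseudoconcave, and Theorem \ref{thm:real} applies.
\end{proof}

\section{Dynamic versions of Hardy's uncertainty principle}\label{sec:examples}

We return to the equations of \cite[Section 5]{CGM}, now with a bounded potential and in any dimension. The free thresholds of the two oscillators are computed there.

\subsection{The heat and complex Ginzburg--Landau equations}
For $\partial_tu=z\Delta u+Vu$ we have $d=0$ and $1/\mu(T)=1/\mu(0)+zT$. Hence
\[
\Gamma(T)=\Gamma_0(T)=\frac1{z_1T}.
\]
The threshold does not depend on the dispersive coefficient $z_2$.

This also applies to nonlinear equations. Let $u,v$ be bounded solutions of $\partial_tu=z\Delta u+f(u)$, with $f$ locally Lipschitz and $u-v\in C([0,T];L^2)$. If $e^{\gamma|x|^2/4}(u-v)(T)\in L^2$ for some $\gamma>1/(z_1T)$, then $u=v$. Indeed, $u-v$ solves the linear equation with the bounded potential $(f(u)-f(v))/(u-v)$.

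\subsection{The non-self-adjoint harmonic oscillator}
The Davies equation corresponds to $z=e^{-i\vartheta}$, $\omega=e^{i\vartheta}$ and $\beta=0$, with $|\vartheta|<\pi/2$. Here $d=1$, so for all $T>0$
\[
\Gamma(T)=\Gamma_0(T)=\cos\vartheta\,\tanh T+\frac2{\cos\vartheta\,\sinh2T}.
\]

\subsection{Complex harmonic oscillator}
Let $\omega=z$, $\beta=0$ and $z_2\ne0$. Then $d=z^2$, $\tau d_2=2z_2^2>0$, $\sigma_0=0$ and $\us(s)=|z|\tanh(|z|s)$. Since $\Re\cosh(zt)=\cosh(z_1t)\cos(z_2t)$, we get $T_*=\pi/(2|z_2|)$. Theorem \ref{thm:persist} gives
\[
\Gamma(T)=\Gamma_0(T)=\coth(z_1T)\qquad\text{for }T\le\frac{\pi}{2|z_2|}.
\]
For $T>\pi/(2|z_2|)$, it gives instead
\[
\Gamma(T)=\max_{0\le s\le T}\ \Re\,\frac{\mu_s+\tanh z(T-s)}{1+\mu_s\tanh z(T-s)}>\coth(z_1T),\qquad \mu_s=\frac{|z|}z\tanh(|z|s).
\]

\begin{remark}[The critical exponent]\label{rem:end}
Suppose that $\Gamma(T)=\Gamma_0(T)$, and that the supremum defining $\Gamma_0(T)$ is attained by a Gaussian $U$. Then $U(0)$ is one of the bounded critical extremizers of \cite{CGM}. The function $u=\jx^{-n}U$ solves \eqref{eq:main} with a bounded potential, and $e^{\Gamma(T)|x|^2/4}u(T)\in L^2$. So uniqueness fails at the threshold. A similar polynomial factor appears in the endpoint example of \cite{EKPV10}. This situation occurs for the complex Ginzburg--Landau equation whenever $z_2\ne0$, with $1/\mu(0)=-iz_2T$, in contrast with Theorem \ref{thm:EKPV}.
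\end{remark}

\section{Concluding remarks}\label{sec:concl}

Apart from Theorem \ref{thm:EKPV} and Remark \ref{rem:end}, we have not decided what happens exactly at the thresholds. The potentials in our counterexamples are complex-valued and depend on time, and the thresholds may be smaller for real or time-independent potentials. The assumption $\Re Z>0$ is used throughout, so degenerate diffusions are not covered.

Proposition \ref{prop:visc} and Theorem \ref{thm:real} apply to anisotropic generators as well. In the cases solved here, the minimum of $c$ over $\{p_1=0\}$ is a quadratic form in $x$, which is why quadratic weights suffice in both directions. For general complex $q$ this minimum need not be quadratic, and we expect the exact threshold to involve more general weights that are homogeneous of degree two.

\end{document}
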